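# Sharp Li–Yau–Hamilton Inequality on the JKO Scheme for the Granular-Medium Equation with Rough Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Li–Yau–Hamilton inequality for the JKO scheme of the granular-medium equation on the torus, assuming only that the potentials have Dini continuous gradients. It holds for every time step, every iteration and every initial measure, and its leading term is optimal. The previous result required $C^{2,1}$ potentials and was asymptotic in the time step. In dimension at least two, no non-Dini modulus of continuity suffices for the gradient of the external potential. The interaction potential may be merely Lipschitz, at the price of a constant factor. We deduce that the discrete pressure converges in $L^\infty_{\rm loc}((0,\infty);C^2(\mathbb T^d))$.

## 1. Introduction

This article concerns lower Hessian bounds for the JKO discretization of the granular-medium equation
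$$\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla V+\rho\nabla W*\rho)\qquad\text{on }\mathbb T^d=\mathbb R^d/\mathbb Z^d.\tag{1.1}$$
We determine which moduli of continuity of $\nabla V$ allow such a bound uniformly in the time step, and we prove the bound in non-asymptotic form.

For positive solutions of the heat equation, Li and Yau [LY] proved that $\Delta\log\rho_t\ge-d/(2t)$, and Hamilton [Ha] obtained the matrix version $D^2\log\rho_t\succeq-1/(2t)$. For (1.1), the role of $\log\rho$ is played by the pressure
$$u[\rho]=\log\rho+U[\rho],\qquad U[\rho]=V+W*\rho .$$
We take $W$ even, so that $u[\rho]$ is, up to a constant, the first variation of $\mathcal F[\rho]=\int(\log\rho+V+\frac12W*\rho)\,d\rho$. The scheme of Jordan, Kinderlehrer and Otto [JKO] approximates (1.1) by
$$\rho_k\in\operatorname{argmin}\Big\{\mathcal F+\frac1{2\tau}W_2^2(\cdot,\rho_{k-1})\Big\},\qquad k\ge1.\tag{1.2}$$
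Any such sequence is called a JKO flow.

Lee [Le] proved the first Hamilton inequality for (1.2), for the heat equation with regular data and with a non-optimal constant. Coudreuse [C1] treated arbitrary data and $V,W\in C^{2,1}$. He showed that, for $t$ bounded away from zero and $\tau$ small enough,
$$D^2u[\rho^\tau_t]\succeq-(1+\varepsilon)\,\mathcal E_\Lambda(t),\qquad \mathcal E_\Lambda(t):=\frac{\Lambda}{2(1-e^{-\Lambda t})},\quad \mathcal E_0(t):=\frac1{2t},$$
where $\Lambda$ involves third derivatives of $V$ and $W$. Building on [ST], he deduced $L^2_{\rm loc}H^2$ convergence when $W=0$. His later paper [C2] gives Aronson–Bénilan estimates in dimensions one and two, without potentials.

The third derivatives appear because the Monge–Ampère equation is differentiated twice. We instead evaluate it at three collinear points, and we let the semi-convexity constant depend on their spacing.

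A *triple* is $\xi=(x_-,x,x_+)$ with $x_-=x-ae$, $x_+=x+be$, $|e|=1$ and $a,b>0$. We always write $r=a+b$ and $s_\xi=2ab/r\le r/2$, and we set
$$\delta_\xi g=\frac br\,g(x_-)+\frac ar\,g(x_+)-g(x),\qquad Q_\xi g=\frac2{ab}\,\delta_\xi g .$$
Thus $Q_\xi g$ is twice a second divided difference. For $g\in C^2$ it is an average of $g_{ee}$ over $[x_-,x_+]$. A *gauge* is a finite function on $(0,\infty)$ of the form
$$\beta(r)=1+\int_r^\infty h(s)\frac{ds}s,\qquad h\ge0\text{ continuous},\quad s\,h(s)\text{ nondecreasing}.$$
For continuous periodic $u$, let $\lambda(u)\in[0,\infty]$ be the least $\lambda$ with $D^2u\succeq-\lambda$, and put
$$[u]_\beta=\sup_\xi\frac{-Q_\xi u}{\beta(r)}\ \ge0 .$$
The last assertion of the next lemma is the gauged version of the gradient estimate of [C1].

**Lemma 1.1.** *For every gauge and all $r,\ell>0$,*
$$\beta(\ell)\le\beta(r)-h(r)+h(r)\frac r\ell,\qquad \beta(r)\ge1+h(r).\tag{1.3}$$
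*Moreover $[u]_\beta\le\lambda(u)$, and $\lambda(u)\le\beta(0)[u]_\beta$ if $\beta(0):=\beta(0+)$ is finite. If $u\in C^1$, then $|\nabla u|_\infty\le\frac12\beta(1)[u]_\beta$.*

*Proof.* By monotonicity of $sh(s)$, we have $\beta(\ell)-\beta(r)=\int_\ell^r sh(s)\,s^{-2}ds\le rh(r)(1/\ell-1/r)$. Letting $\ell\to\infty$ gives the second inequality. The comparisons with $\lambda(u)$ follow from $\lambda(u)=\sup_\xi(-Q_\xi u)$. Finally, take $e=\pm e_i$ and $b=1$, and let $a\to0$. By periodicity, $Q_\xi u\to-2u_e(x)$. ∎

The method has several antecedents. Brandt [Br] obtained Schauder estimates from the maximum principle, Ishii and Lions [IL] tripled variables to prove semi-concavity, and Caffarelli [Ca2] applied the maximum principle to second differences of Brenier potentials. Scale-dependent convexity is used in [Co, CCE, GS], and [Gw] proves dimension-free bounds on Brenier maps under log-Lipschitz perturbations. Closest in technique, Hung, Liu and Trudinger [HLT] use a three-point maximum principle to prove interior second derivative estimates for the Monge–Ampère equation with Dini right-hand side. Our estimate must be iterated about $1/\tau$ times, so it cannot lose a fixed factor at each step. We show that $[\,\cdot\,]_\beta$ obeys the same recursion as $\lambda(\cdot)$ does for smooth potentials.

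### 1.1. Main results

Throughout, $V$ and $W$ are at least Lipschitz. A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is *Dini* if
$$I_\omega(R):=\int_0^R\omega(s)\frac{ds}s<\infty .$$
We say that $\nabla V$ has modulus $\omega_V$ if $|\nabla V(x)-\nabla V(y)|_1\le\omega_V(|x-y|)$, and we write $V\in C^{1,\rm Dini}$ if $\omega_V$ can be chosen Dini. This class contains $C^{1,\alpha}$ for every $\alpha>0$.

The scheme has its own clock $t_k$, defined by
$$t_k=\frac\tau2Z_k,\qquad Z_0=0,\qquad Z_k\ge1,\qquad Z_k-Z_{k-1}=2-\frac1{Z_k}.$$
The numbers $1/Z_k$ form the comparison sequence of [Le, C1] for the heat equation. The recursion gives $k\le Z_k\le2k$, then $Z_k\ge2k-1-\log k$, and therefore
$$\tfrac12k\tau\le t_k\le k\tau,\qquad t_k=k\tau-\tfrac\tau4\log k+O(\tau).$$
We write $u_k=u[\rho_k]$ and $\lambda_k=\lambda(u_k)$, so that $D^2u_k\succeq-\lambda_k$.

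**Theorem 1.2 (Li–Yau–Hamilton estimate for the JKO scheme).** *The following hold for every $\tau>0$, every probability measure $\rho_0$, every JKO flow and every $k\ge1$.*

*(a) Let $V,W\in C^{1,\rm Dini}$ and $\omega=\frac12\omega_V+\omega_W$. For every $R>0$ with $I_\omega(R)<\frac14$,*
$$\lambda_k\le\big(1+4I_\omega(R)\big)\,\mathcal E_\Lambda(t_k),\qquad\Lambda=\frac{16\,\omega(R)}{R^2}.$$
*In particular, whenever $I_\omega(\sqrt{t_k})<\frac14$,*
$$D^2u_k\succeq-\frac{1+36\,I_\omega(\sqrt{t_k})}{2t_k}.$$

*(b) Let $V,W\in C^{2,1}$, with $|\nabla V_{ee}|_1\le L_V$ and $|\nabla W_{ee}|_1\le L_W$ for all unit vectors $e$. Put $\lambda^*=\lambda(V)+\lambda(W)$ and $L^*=\frac12L_V+L_W$. Then*
$$\lambda_k\le\mathcal E_\Lambda(t_k),\qquad\Lambda=2\lambda^*+L^*.$$

*(c) Let $V\in C^{1,\rm Dini}$ and let $W$ be Lipschitz. There are $A$ and $C$, depending only on $d,V,W$, such that*
$$\lambda_k\le\max\Big(\frac A{2t_k},\,C\Big).$$
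*If $W\in C^1$, then $A$ can be any number larger than $1$, with $C$ depending on $A$.*

In (b), $\Lambda$ is the constant of [C1]. The factor $1+\varepsilon$ and the restrictions on $\tau$ and $t$ disappear once time is measured by $t_k$. The refinement for semi-convex initial pressure is in Remark 4.5.

Neither the Dini condition nor the clock can be improved.

**Theorem 1.3 (Optimality).**

*(a) Let $d\ge2$ and $W=0$, and let $\omega$ be any non-Dini modulus. There are a potential $V$ whose gradient has modulus $\omega$ and a positive continuous density $\rho_0$ such that, for every $t>0$,*
$$\lambda(u[\rho_t])=\infty\qquad\text{and}\qquad\lim_{\tau\to0}\lambda(u[\rho^\tau_t])=\infty .$$
*Here $\rho_t$ solves (1.1). The same happens for a suitable semi-convex Lipschitz $V$.*

*(b) If $V=W=0$ and $\rho_0$ is a Dirac mass, then $\frac1{2t_k}-4\pi^2\le\lambda_k\le\frac1{2t_k}$ for all $\tau>0$ and $k\ge1$.*

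In continuous time, the sharp leading constant holds for all Lipschitz interactions.

**Theorem 1.4 (Li–Yau–Hamilton estimate).** *Let $V\in C^{1,\rm Dini}$ and let $W$ be Lipschitz. There is $C=C(d,V,W)$ such that every solution of (1.1) satisfies*
$$D^2u[\rho_t]\succeq-\frac{1+C\big(\sqrt t+I_{\omega_V}(\sqrt t)\big)}{2t},\qquad0<t\le1 .$$
*Under their respective hypotheses, the bounds of Theorem 1.2 also hold for $\rho_t$, for all $t>0$, with $t$ in place of $t_k$.*

**Theorem 1.5 (Convergence and decay).** *Let $V\in C^{1,\rm Dini}$, let $W$ be Lipschitz, and let $\rho_0$ be any probability measure.*

*(a) As $\tau\to0$, $u[\rho_t^\tau]\to u[\rho_t]$ in $C^2(\mathbb T^d)$, locally uniformly in $t>0$.*

*(b) If $W=0$, there are $c,C>0$ depending only on $d,V$ such that $\lambda_k\le Ce^{-ck\tau}$ whenever $\tau\le1\le k\tau$.*

We do not know whether $A$ in Theorem 1.2(c) can be taken arbitrarily close to $1$, uniformly in $\tau$, for every Lipschitz $W$. Theorems 1.4 and 1.5 give this only in the limit $\tau\to0$. We also do not claim that the Lipschitz assumption on $W$ is optimal.

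### 1.2. Organization of the paper

- Section 2 contains the three-point maximum principle, the continuous-time estimate and the counterexample.
- Section 3 gathers the facts we need about the scheme.
- Section 4 proves Theorem 1.2 and the optimality of the clock.
- Section 5 contains the applications.
- Appendices A and B treat weak convergence and a scalar recursion.

Sections 2.3 and 2.4 use results from later sections, and nothing later depends on them.

### 1.3. Notations and Conventions

Functions on $\mathbb T^d$ are viewed as periodic functions on $\mathbb R^d$. The Euclidean, $\ell^1$ and $\ell^\infty$ norms of vectors are $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$. A subscript $e$ on a function is a directional derivative. For a symmetric matrix we write $M[v]=v^TMv$. We set $K=\operatorname{Lip}V+\operatorname{Lip}W$ and $\rho^\tau_t=\rho_{\lfloor t/\tau\rfloor}$.

If $|g(x_\pm)-g(x)|\le\omega(|x_\pm-x|)$ for a modulus $\omega$, concavity gives
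$$|\delta_\xi g|\le\omega(s_\xi);\qquad\text{in particular}\quad|Q_\xi g|\le\frac{4\operatorname{Lip}g}r .\tag{1.4}$$
Concavity also shows that $\omega(s)/s$ is nonincreasing, so $\omega(R)\le I_\omega(R)$.

## 2. Li–Yau–Hamilton Estimate for the Granular-Medium Equation

### 2.1. Notion of Solution

A solution of (1.1) is a narrowly continuous curve of probability measures, absolutely continuous for $t>0$, which solves the equation in distributions. By Duhamel's formula, two solutions with the same initial datum satisfy
$$\|\rho_t-\tilde\rho_t\|_{L^1}\le C\int_0^t(t-s)^{-1/2}\|\rho_s-\tilde\rho_s\|_{L^1}\,ds,$$
so they coincide. Existence in the cases we need follows from Proposition 3.3.

### 2.2. A Three-Point Maximum Principle

Call a gauge *strict* if $h>0$ and $\beta(0)=\infty$. Every gauge is approximated by the strict gauges $\beta_\varepsilon=\beta+\varepsilon/r$, which correspond to $h_\varepsilon=h+\varepsilon/r$. Moreover $[u]_{\beta_\varepsilon}\uparrow[u]_\beta$ as $\varepsilon\downarrow0$.

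**Lemma 2.1 (Contact triples).** *Let $\beta$ be a strict gauge, $u\in C^2(\mathbb T^d)$ and $\lambda=[u]_\beta>0$. Then $Q_\xi u=-\lambda\beta(r)$ for some triple $\xi$. At such a triple write $\beta=\beta(r)$, $h=h(r)$ and $q=\beta-h/2$, so that $1+h/2\le q\le\beta$. Then*
$$\nabla u(x_\pm)=\nabla u(x)-\lambda q\,(x_\pm-x),\qquad\delta_\xi\Delta u\ge\lambda h.\tag{2.1}$$
*If $\tau>0$ is such that $M=\mathrm{Id}+\tau D^2u\succ0$ everywhere, then $\tau\lambda\beta<1$ and*
$$\delta_\xi\log\det M\ge\tau\lambda h.\tag{2.2}$$

*Proof.* **Existence of a maximum.** The quotient $-Q_\xi u/\beta(r)$ extends continuously to $a,b\ge0$ with $r>0$. It tends to zero uniformly as $r\to0$ and, by (1.4), as $r\to\infty$. By periodicity it attains its maximum, possibly with $ab=0$. Reversing $e$ if necessary, we assume $a>0$.

**Moving the points along the line.** Let $g(s)$ be $u(x+se)+\frac12\lambda\beta s^2$ minus the affine function which makes $g(-a)=g(b)=0$. Comparison with the other triples having the same endpoints gives $g\le0$ on $[-a,b]$. The divided difference of $g$ at $(-a,0,b)$ vanishes. Whether $b>0$ or $b=0$, these two facts imply
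$$g(0)=g'(0)=0,\qquad g''(0)\le0 .$$
For $s>0$, comparison with the triple $(-a,0,s)$ and (1.3) give
$$\frac{2g(s)}{s(s+a)}\ge\lambda\big(\beta(r)-\beta(a+s)\big)\ge\lambda h\,\frac{s-b}{s+a}.$$
Hence $g(s)\ge\frac12\lambda h\,s(s-b)$. If $b=0$, this contradicts $g''(0)\le0$. So $b>0$, and equality at $s=b$ gives $g''(b)\ge\lambda h$. By symmetry, $g''(-a)\ge\lambda h$. We have shown that
$$u_{ee}(x)\le-\lambda\beta,\qquad u_{ee}(x_\pm)\ge-\lambda(\beta-h).\tag{2.3}$$

**Moving the endpoints freely.** Take $\tau$ with $M\succ0$; every small $\tau$ qualifies. By (2.3), $\tau\lambda\beta<1$, so $m:=1-\tau\lambda q>0$. Put $\varphi=\frac12|\cdot|^2+\tau u$ and $\theta=a/r$. By (1.3), for $y\ne z$,
$$(1-\theta)\varphi(y)+\theta\varphi(z)-\varphi\big((1-\theta)y+\theta z\big)\ge\theta(1-\theta)\,G(z-y),$$
where
$$G(v)=\tfrac12\big(1-\tau\lambda(\beta-h)\big)|v|^2-\tfrac12\tau\lambda hr|v| .$$
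Equality holds at $(y,z)=(x_-,x_+)$. We compute
$$\nabla G(re)=mre,\qquad D^2G(re)=m\,\mathrm{Id}+\tfrac12\tau\lambda h\,e\otimes e\succ0 .$$
The first-order conditions read $\nabla\varphi(x_\pm)-\nabla\varphi(x)=m(x_\pm-x)$, which is the first part of (2.1). With $M_\pm=M(x_\pm)$ and $M_0=M(x)$, the second-order condition implies
$$(1-\theta)M_-[v_-]+\theta M_+[v_+]\ge M_0[(1-\theta)v_-+\theta v_+]\qquad\text{for all }v_\pm\in\mathbb R^d .$$
As in [ALL], choose $v_\pm=M_\pm^{-1}\zeta$. For $N=(1-\theta)M_-^{-1}+\theta M_+^{-1}$ we obtain $N\succeq NM_0N$, that is, $N\preceq M_0^{-1}$.

**Removing the transverse directions.** Restrict these quadratic forms to $e^\perp$. Since $\log\det$ is concave and increasing, $\delta_\xi\log\det(M^{-1}|_{e^\perp})\le0$. By Cramer's rule, $\det(M^{-1}|_{e^\perp})=M[e]/\det M$, the empty determinant being $1$ if $d=1$. Together with (2.3), this yields
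$$\delta_\xi\log\det M\ge\delta_\xi\log M[e]\ge\log\big(1-\tau\lambda(\beta-h)\big)-\log(1-\tau\lambda\beta)\ge\tau\lambda h .$$
The last inequality holds because both arguments lie in $(0,1]$. Dividing by $\tau$ and letting $\tau\to0$ gives the second part of (2.1). ∎

The gain $\lambda h(r)$ will absorb the roughness of the potentials, for the following choice of $h$.

**Lemma 2.2.** *For a Dini modulus $\omega$ and $R>0$, set*
$$h_{\omega,R}(r)=2\omega\big(\min(r,R^2/r)\big),\qquad\Lambda_{\omega,R}=\frac{16\,\omega(R)}{R^2}.$$
*Then $h_{\omega,R}$ defines a gauge with $\beta(0)=1+4I_\omega(R)$, and every triple satisfies*
$$2\omega(s_\xi)\le h_{\omega,R}(r)+\frac{ab}4\Lambda_{\omega,R}.\tag{2.4}$$

*Proof.* The function $rh_{\omega,R}(r)$ is nondecreasing because $\omega$ is nondecreasing and $\omega(s)/s$ is nonincreasing. The substitution $r\mapsto R^2/r$ gives the value of $\beta(0)$. For $r\le R$, (2.4) follows from $s_\xi\le r$. For $r>R$,
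$$\omega(s_\xi)\le\omega(R^2/r)\Big(1+\frac{2ab}{R^2}\Big)\le\omega(R^2/r)+\frac{2ab}{R^2}\,\omega(R).\qquad∎$$

### 2.3. The Inequality in Continuous Time

*Proof of Theorem 1.4.* By Theorem 1.5(a) and its proof, $t\mapsto u_t:=u[\rho_t]$ is continuous from $(0,\infty)$ to $C^2$, and the bounds of Theorem 1.2 pass to the limit. In particular, $\lambda(u_t)\le C/t$ for $t\le1$. It remains to improve the constant for small $t$.

**Change of unknown.** Let $\Phi=W*\rho$ and $J=\rho\nabla u$, so that $\partial_t\rho=\nabla\cdot J$ classically. We use the ground-state substitution $w=u-\Phi/2$, which removes the drift $\nabla\Phi$:
$$\partial_tw=\Delta w+|\nabla w|^2-\nabla V\cdot\nabla w+S,\qquad S=\tfrac12(\partial_t\Phi+\Delta\Phi)-\tfrac14|\nabla\Phi|^2-\tfrac12\nabla V\cdot\nabla\Phi .$$

**The modulus of $S$.** By (3.2) below, $\nabla u$ and $\nabla\log\rho$ have $L^2(\rho)$ norms at most $Ct^{-1/2}$. Hence $\|\nabla\rho\|_{L^1}+\|D^2\Phi\|_\infty\le Ct^{-1/2}$. We also have $|D^2u|\le\Delta u+2d\lambda(u)$ and $\int\rho\Delta u=-\int\nabla\rho\cdot\nabla u$, so $\|DJ\|_{L^1}\le C/t$. Now
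$$\partial_t\Phi=\sum_i\partial_iW*J_i,\qquad\Delta\Phi=\partial_t\Phi-\sum_i\partial_iW*\big(\rho\,\partial_i(V+\Phi)\big).$$
It follows that $S_t$ has modulus $\frac Ct(s+\omega_V(s))$.

**Maximum principle.** Take $\omega(s)=C_1(s+\omega_V(s))$ with $C_1\ge1$ so large that $S_t$ has modulus $\omega/(2t)$. Choose $R$ with $I_\omega(R)<\frac14$. Let $\beta$ be the gauge of Lemma 2.2 and $\Lambda=\Lambda_{\omega,R}$, and take $\varepsilon$ so small that $\beta_\varepsilon(1)<2$. Given $t'\in(0,1)$, we claim that
$$[w_t]_{\beta_\varepsilon}<\psi(t):=\frac1{2(t-t')}+\Lambda\qquad\text{on }(t',1].$$

Otherwise, let $t$ be the first time of equality, put $\lambda=\psi(t)\ge1/(2t)$, and take the triple of Lemma 2.1. By (2.1),
$$\delta_\xi\nabla w=0,\qquad Q_\xi|\nabla w|^2=2\lambda^2q^2\ge2\lambda^2\beta_\varepsilon(r),$$
where we used $q^2\ge q+h_\varepsilon/2=\beta_\varepsilon$. Since $|\nabla w|_\infty\le\lambda$, (1.4) gives
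$$|\delta_\xi(S-\nabla V\cdot\nabla w)|\le2\lambda\omega(s_\xi).$$
By (2.1) and (2.4), $Q_\xi\partial_tw\ge\beta_\varepsilon(r)(2\lambda^2-\Lambda\lambda/2)$.

The function $Q_\xi w+\beta_\varepsilon(r)\psi$ is positive before time $t$ and vanishes at $t$. Therefore
$$0\ge2\psi^2-\tfrac12\Lambda\psi+\psi'=\tfrac72\Lambda\psi-2\Lambda^2>0,$$
a contradiction. Letting $\varepsilon,t'\to0$, we get
$$\lambda(u_t)\le\big(1+4I_\omega(R)\big)\Big(\frac1{2t}+\Lambda\Big)+Ct^{-1/2}.$$
For small $t$ we conclude by choosing $R=\sqrt t$. ∎

### 2.4. Necessity of the Dini Condition

*Proof of Theorem 1.3(a).* It suffices to construct the example for $d=2$ and extend it constantly in the other variables. In this proof, $z=x_1+ix_2=re^{i\theta}$.

**The potential.** Let $\chi$ be a smooth radial cut-off, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. Extend periodically the function
$$V=c\,\chi\,g(r)\cos3\theta,\qquad g(r)=\int_0^r\omega\ \ge\tfrac12r\omega(r).$$
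With $r$ the distance to $\mathbb Z^2$, we have $|\nabla V|\le Cc\,\omega(r)$ and $|D^2V|\le Cc\,\omega(r)/r$. Use the first bound when $|x-y|\ge r(x)/2$, and the second otherwise. This shows that $\nabla V$ has modulus $\omega$ for small $c>0$.

**The solution.** The operator $\mathcal L=\Delta-\nabla V\cdot\nabla$ is self-adjoint in $L^2(e^{-V})$ with compact resolvent. Its drift is bounded, so $(1-\mathcal L)^{-1}$ is an isomorphism $L^2\to H^2$ and $L^4\to W^{2,4}$. Thus $(1-\mathcal L)^{-2}:L^2\to W^{2,4}$ is bounded with dense range. Consequently the eigenfunctions span a dense subspace of $W^{2,4}\subset C^1$.

There is therefore a real eigenfunction, $\mathcal L\phi=-\nu\phi$, with $p:=\nabla\phi(0)\ne0$. Normalize it so that $|\phi|\le\frac12$. With $\rho_\infty\propto e^{-V}$, the probability densities
$$\rho_t=\rho_\infty(1+e^{-\nu t}\phi)$$
solve (1.1).

**Failure of semi-convexity.** Suppose $u[\rho_t]$ is semi-convex. Then so is its exponential, and hence so is $\phi$. Since $\Delta\phi$ is bounded, $\phi\in C^{1,1}$. Consequently
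$$\Delta\phi=p\cdot\nabla V-\nu\phi(0)+O(r).$$
Integrate this against the harmonic function $z^{-2}$ over $\{\varepsilon<r<\frac18\}$. The left side stays bounded as $\varepsilon\to0$, by Green's formula applied to $\phi-\phi(0)-p\cdot x$. The constant integrates to zero, and the term $O(r)$ contributes $O(1)$. On the other hand, integration by parts gives
$$\int(p\cdot\nabla V)\,z^{-2}=2(p_1+ip_2)\int Vz^{-3}+O(1)=2\pi c\,(p_1+ip_2)\int_\varepsilon^{1/8}\frac{g(r)}{r^2}\,dr+O(1).$$
This diverges because $\omega$ is not Dini, a contradiction.

If $\lambda(u[\rho_t^\tau])$ stayed bounded along a sequence $\tau\to0$, then (3.1) and Proposition 3.3 would give $u[\rho^\tau_t]\to u[\rho_t]$ uniformly. The limit would then be semi-convex, which we have excluded.

The same argument applies to $V=\chi\,r(1+\frac18\cos3\theta)$. This potential is semi-convex, because $r\Theta(\theta)$ is convex when $\Theta+\Theta''\ge0$. ∎

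## 3. Preliminaries on Periodic Optimal Transport and on the JKO Scheme

### 3.1. One Step of the Scheme

We use the following known facts.

**Proposition 3.1.** *For every probability measure $\eta$, the functional $\mathcal F+W_2^2(\cdot,\eta)/(2\tau)$ has a minimizer. Let $\rho$ be any minimizer and $u=u[\rho]$.*

1. *The density $\rho$ is positive and Lipschitz, and $\varphi=\frac12|\cdot|^2+\tau u$ is convex. The map $T=\nabla\varphi$ pushes $\rho$ to $\eta$, and $W_2^2(\rho,\eta)=\tau^2\int|\nabla u|^2d\rho$.*
2. *If $\eta$ has a positive Lipschitz density, then $u\in C^{2,1/2}$, $D^2\varphi\succ0$, $T$ is a diffeomorphism, and $\rho=(\eta\circ T)\det D^2\varphi$.*
3. *If in addition $\frac12\preceq D^2\varphi\preceq2$, then $\|D^2\varphi\|_{C^{1/2}}$ is bounded in terms of $d$ and $\operatorname{Lip}(\det D^2\varphi)$.*

Existence follows from the direct method. Variations along segments show that $\rho$ also minimizes the convex problem with the frozen Lipschitz potential $U[\rho]$ and no interaction. Item 1 is the optimality condition for that problem [Sa, §1.3.2 and §8.3]. Items 2 and 3 are Caffarelli's regularity theory [Ca1], in the periodic setting of [CE].

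In particular, $\lambda_k\le1/\tau$ for all $k\ge1$. Item 2 applies to every step $k\ge2$, and to the first step if $\lambda_0<\infty$.

**Lemma 3.2.** *Let $\rho$ be a probability density with semi-convex pressure $u$. Then*
$$\operatorname{Lip}(\log\rho)\le\tfrac{\sqrt d}2\lambda(u)+K,\qquad|\log\rho|\le\tfrac{\sqrt d}2\operatorname{Lip}(\log\rho),\tag{3.1}$$
$$\|u_e\|_{L^2(\rho)}\le\sqrt{\lambda(u)}+K,\qquad\|\rho_e\|_{L^1}\le\|(\log\rho)_e\|_{L^2(\rho)}\le\sqrt{\lambda(u)}+2K.\tag{3.2}$$
*In the situation of Proposition 3.1(2), for all $y,z$,*
$$\eta(y)\le\frac{\rho(z)}{(1-\tau\lambda(u))^{d}}\exp\frac{(|y-z|+\tau K)^2}{2\tau},\qquad\|\rho-\eta\|_{L^1}\le\tau\big(2d\lambda(u)+K^2\big).\tag{3.3}$$

*Proof.* Estimate (3.1) follows from Lemma 1.1 with $\beta=1$, after mollifying $u$, because $\log\rho$ vanishes somewhere. Testing $u_{ee}\ge-\lambda(u)$ against $\rho$ gives $\int u_e^2\,d\rho\le\lambda(u)+K\int|u_e|\,d\rho$, and (3.2) follows.

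The first part of (3.3) is the one-step Harnack argument of [Le, C1]. Write $y=Tx$. Then $\eta(y)\le(1-\tau\lambda(u))^{-d}\rho(x)$, and $x$ minimizes $u+|\cdot-y|^2/(2\tau)$. Hence
$$\log\frac{\rho(x)}{\rho(z)}\le\frac{|z-y|^2-|x-y|^2}{2\tau}+K|z-y|+K|x-y|\le\frac{(|y-z|+\tau K)^2}{2\tau}.$$
Taking $z=y$ gives $(\eta-\rho)_+\le\tau(d\lambda(u)+K^2/2)\,\eta$. We conclude using $\|\rho-\eta\|_{L^1}=2\int(\eta-\rho)_+$. ∎

### 3.2. Weak Convergence

**Proposition 3.3.** *Suppose that $\limsup_{\tau\to0}\mathcal F[\rho^\tau_t]<\infty$ for every $t>0$. Then $\rho^\tau_t$ converges narrowly, locally uniformly in $t\ge0$, to the solution of (1.1) starting from $\rho_0$.*

The standard proof is recalled in Appendix A. The hypothesis holds if $\mathcal F[\rho_0]<\infty$. By Theorem 1.2(c) and (3.1), it also holds for every $\rho_0$ when $V\in C^{1,\rm Dini}$.

## 4. Li–Yau–Hamilton Estimate for the JKO Scheme

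We keep the plan of [Le, C1]: a one-step improvement, followed by a discrete comparison.

### 4.1. One-Step Improvement of Semi-Convexity

Let $\eta$ have semi-convex pressure $\bar u$, and let $\rho,u,T$ be as in Proposition 3.1. The Monge–Ampère equation reads
$$u=\bar u\circ T+\log\det(\mathrm{Id}+\tau D^2u)+f,\qquad f=U[\rho]-U[\eta]\circ T.\tag{4.1}$$
A triple is *aligned with ratio* $m\in(0,1]$ if $Tx_\pm-Tx=m(x_\pm-x)$.

**Lemma 4.1.** *Let $\beta$ be a strict gauge, $\lambda=[u]_\beta>0$ and $\bar\lambda=[\bar u]_\beta$. The triple of Lemma 2.1 is aligned, and its ratio satisfies*
$$m\le1-\tau\lambda,\qquad1-m^2\le\beta(r)\big(1-(1-\tau\lambda)^2\big).\tag{4.2}$$
*Moreover,*
$$\frac{ab}2\,\beta(r)\big(\lambda-(1-\tau\lambda)^2\bar\lambda\big)+\tau\lambda h(r)\le-\delta_\xi f.\tag{4.3}$$

*Proof.* Put $E=\tau\lambda$. By Lemma 2.1, the triple is aligned with $m=1-Eq>0$. Since $1\le q\le\beta$, we have $m\le1-E$ and $1-m^2=Eq(2-Eq)\le\beta E(2-E)$.

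The image of $\xi$ under $T$ is a triple with parameters $ma$ and $mb$. Hence
$$\delta_\xi(\bar u\circ T)\ge-\frac{ab}2\,m^2\beta(mr)\,\bar\lambda .$$
By (1.3), $m^2\beta(mr)\le m^2\beta+hm(1-m)=m^2\beta+hmEq$. On the other hand,
$$\beta\big((1-E)^2-m^2\big)=\beta E(q-1)(1-E+m)\ge qE\cdot\frac h2\cdot2m .$$
Thus $m^2\beta(mr)\le(1-E)^2\beta(r)$. Now apply $\delta_\xi$ to (4.1), and use (2.2) and $\delta_\xi u=-\frac{ab}2\lambda\beta(r)$. ∎

**Theorem 4.2 (One-step improvement).** *Let $\beta$ be any gauge, $\lambda=[u]_\beta$, $\bar\lambda=[\bar u]_\beta$, $\Lambda\ge0$ and $\vartheta\in(0,1)$. Suppose that every aligned triple with ratio $m\le1-\vartheta\tau\lambda$ satisfies*
$$-\delta_\xi f\le\vartheta\tau\lambda\,h(r)+\frac{ab}4\Lambda(1-m^2).\tag{4.4}$$
*Then*
$$\lambda-\frac\Lambda2\le(1-\tau\lambda)^2\Big(\bar\lambda-\frac\Lambda2\Big).\tag{4.5}$$

*Proof.* We may assume $\lambda>0$. For small $\varepsilon$, $\lambda_\varepsilon:=[u]_{\beta_\varepsilon}\ge\vartheta\lambda$. Apply Lemma 4.1 to $\beta_\varepsilon$. By (4.2), hypothesis (4.4) applies to the resulting triple, and the first term on its right side is at most $\tau\lambda_\varepsilon h_\varepsilon(r)$. So (4.2) and (4.3) give
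$$\lambda_\varepsilon-(1-\tau\lambda_\varepsilon)^2\bar\lambda\le\frac\Lambda2\big(1-(1-\tau\lambda_\varepsilon)^2\big).$$
Let $\varepsilon\to0$. ∎

**Lemma 4.3 (The potential terms).** *Let $\xi$ be aligned with ratio $m$, and let $P=\sup|\nabla u|_\infty$. If $\nabla g$ and $\nabla W$ have moduli $\omega_g$ and $\omega_W$, then*
$$|\delta_\xi(g-g\circ T)|\le\tau P\,\omega_g(s_\xi),\qquad\big|\delta_\xi\big(W*\rho-(W*\eta)\circ T\big)\big|\le2\tau P\,\omega_W(s_\xi).$$
*The second bound holds for any periodic $C^1$ kernel in place of $W$. If $V,W\in C^{2,1}$, then*
$$-Q_\xi f\le(1-m^2)\lambda^*+2m^2\tau PL^* .$$

*Proof.* At the three points of $\xi$, $\nabla u$ agrees with the affine map
$$p(x+se)=\nabla u(x)-\frac{1-m}\tau\,se .$$
By convexity, $|p|_\infty\le P$ on $[x_-,x_+]$. We may therefore replace $g-g\circ T$ by
$$F(y)=g(y)-g(y+\tau p(y))=-\tau\int_0^1\nabla g\big(y+t\tau p(y)\big)\cdot p(y)\,dt .$$
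Each map $y\mapsto y+t\tau p(y)$ is $1$-Lipschitz on the segment. Freezing the factor $\nabla g$ at $y=x$ thus makes an error of at most $\tau P\omega_g(|y-x|)$. The frozen expression is affine in $y$, so $\delta_\xi$ annihilates it. The first bound now follows from (1.4).

If $|\nabla g_{ee}|_1\le L_g$, then along the segment
$$F_{ee}=(1-m^2)g_{ee}(y)+m^2\big(g_{ee}(y)-g_{ee}(y+\tau p(y))\big)\ge-(1-m^2)\lambda(g)-m^2\tau PL_g .$$

Finally, as in [C1], $T_\#\rho=\eta$ gives
$$W*\rho(y)-W*\eta(Ty)=\int\Big(W(y-z)-W\big(y-z+\tau(\nabla u(y)-\nabla u(z))\big)\Big)\,d\rho(z).$$
For each $z$, the two computations above apply with $g=W(\cdot-z)$, with $p-\nabla u(z)$ in place of $p$, and with $2P$ in place of $P$. ∎

### 4.2. Discrete Comparison Principle

The next lemma, proved in Appendix B, solves the recursion (4.5).

**Lemma 4.4.** *Let $\Lambda\ge0$ and let $\mu_1,\dots,\mu_k\in[0,1/\tau]$ satisfy*
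$$\mu_j-\frac\Lambda2\le(1-\tau\mu_j)^2\Big(\mu_{j-1}-\frac\Lambda2\Big),\qquad2\le j\le k .$$
*Then $\mu_k\le\mathcal E_\Lambda(t_k)$. If the inequality also holds for $j=1$ with some $\mu_0\in(0,\infty)$, then*
$$\mu_k\le\frac{\Lambda\mu_0}{\Lambda\gamma_k+2\mu_0(1-\gamma_k)},\qquad\gamma_k=\begin{cases}e^{-\Lambda t_k}&\text{if }\mu_0\ge\Lambda/2,\\(1-\tau\Lambda)_+^k&\text{otherwise.}\end{cases}\tag{4.6}$$
*For $\Lambda=0$, the right side of (4.6) means $\mu_0/(1+2\mu_0t_k)$.*

*Proof of Theorem 1.2(a).* Let $\beta$ be the gauge of Lemma 2.2, $\Lambda=\Lambda_{\omega,R}$ and $\vartheta=\beta(0)/2<1$. Consider a step $j\ge2$ and put $\lambda=[u_j]_\beta$. Lemma 1.1 gives $P\le\vartheta\lambda$. By Lemma 4.3 and (2.4), every aligned triple satisfies
$$|\delta_\xi f|\le2\vartheta\tau\lambda\,\omega(s_\xi)\le\vartheta\tau\lambda\Big(h(r)+\frac{ab}4\Lambda\Big).\tag{4.7}$$
If $m\le1-\vartheta\tau\lambda$, then $\vartheta\tau\lambda\le1-m^2$, so (4.4) holds. Since $[u_j]_\beta\le\lambda_j\le1/\tau$ for all $j\ge1$, Theorem 4.2 and Lemma 4.4 give $[u_k]_\beta\le\mathcal E_\Lambda(t_k)$. Multiplying by $\beta(0)$ proves the first bound.

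For the second, take $R=\sqrt{t_k}$ and $I=I_\omega(R)$. Use $\mathcal E_\Lambda(t)\le\frac1{2t}+\frac\Lambda2$, $\omega(R)\le I$ and $(1+4I)(1+16I)\le1+36I$. ∎

*Proof of Theorem 1.2(b).* Take $\beta=1$, so that $2P\le\lambda$, and take any $\vartheta\in(0,1)$. If $m\le1-\vartheta\tau\lambda$, then
$$m^2\tau\lambda\le\frac{m^2(1-m)}\vartheta\le\frac{1-m^2}{2\vartheta}.$$
By Lemma 4.3, (4.4) holds with $\Lambda=2\lambda^*+L^*/\vartheta$. Let $\vartheta\to1$ in (4.5) and apply Lemma 4.4. ∎

**Remark 4.5.** If $0<\lambda_0<\infty$, these proofs also apply to the first step. In Theorem 1.2(a) and (b), $\mathcal E_\Lambda(t_k)$ may then be replaced by the right side of (4.6) with $\mu_0=\lambda_0$.

### 4.3. Lipschitz Interactions

The potential $W*\rho_k$ is smoother than $W$ below the scale $\lambda_k^{-1/2}$. We exploit this with a gauge which follows that scale.

*Proof of Theorem 1.2(c).* **Parameters.** Write $W=W^s+W^r$, with $W^s$ smooth and $|\nabla W^r|_1\le L$. Let $\gamma\in(0,1)$ and $\sigma=(1+16L/\gamma)^{1/2}$, and let $B>1$ satisfy
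$$1+4L\big(1+\log(\sigma\sqrt B)\big)<B.\tag{4.8}$$
For any $L$ and $\gamma$, this holds when $B$ is large. If $W\in C^1$, we can instead prescribe $\gamma$ and $B>1$, and then make $L$ small by mollification. It therefore suffices to prove the estimate with $A=B/(1-\gamma)$.

For $\mu>0$, define
$$\omega(s)=\tfrac12\omega_V(s)+\omega_{W^s}(s)+(2dB+1)Ls,\qquad\omega^\mu(s)=L\min\big(1,\sqrt{B\mu}\,s\big).$$
Let $\beta^\mu$ be the gauge associated with $h_{\omega,R}+h_{\omega^\mu,\,\sigma/\sqrt\mu}$. Then $\beta^\mu(0)$ equals the left side of (4.8) plus $4I_\omega(R)$. Fix $R$ so small that $\beta^\mu(0)\le B$ and $I_\omega(R)<\frac14$.

The second summand contributes $g(\sqrt\mu\,r)$ to $\beta^\mu(r)$, for a fixed function $g$ which decreases to zero. The second inequality in (1.3) shows that $sg(s)$ is nondecreasing. Thus $\beta^\mu$ is nonincreasing in $\mu$, and $\mu\beta^\mu$ is nondecreasing in $\mu$. Fix $\mu_*>0$ so large that
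$$\mu_*\ge4K^2,\qquad\Lambda_{\omega,R}\le\gamma\mu_*,\qquad\beta^{\mu_*}(1)<2 .$$

Let $n_k(\mu)=[u_k]_{\beta^\mu}\le1/\tau$. This function is nondecreasing and $n_k(\mu)/\mu$ is nonincreasing, so $n_k$ is continuous. Define
$$\mu_k=\min\{\mu\ge\mu_*:\ n_k(\mu)\le\mu\}.$$
Then $\lambda_k\le B\mu_k$. If $\mu_k>\mu_*$, then $\mu_k=n_k(\mu_k)\le1/\tau$.

**One step.** Suppose $k\ge2$ and $\mu:=\mu_k>\mu_*$. Put $\vartheta=\beta^\mu(1)/2\in[\frac12,1)$, so that $P\le\vartheta\mu$. The contribution of $W^r$ to $f$ is
$$(\Phi-\Phi\circ T)+\Psi\circ T,\qquad\Phi=W^r*\rho_k,\quad\Psi=W^r*(\rho_k-\rho_{k-1}).$$
By (3.2),
$$\|\rho_k(\cdot+se)-\rho_k\|_{L^1}\le2\min(1,\sqrt{B\mu}\,s),$$
so $\nabla\Phi$ has modulus $2\omega^\mu$. By (3.3), $\operatorname{Lip}\Psi\le(2dB+1)L\tau\mu$. Since $T$ contracts aligned triples, Lemma 4.3 and (1.4) give
$$|\delta_\xi f|\le2\vartheta\tau\mu\,(\omega+\omega^\mu)(s_\xi).$$

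Apply (2.4) to both moduli, and note that $\Lambda_{\omega,R}+16L\mu/\sigma^2\le2\gamma\mu$. As in (4.7), hypothesis (4.4) holds with $\Lambda=2\gamma\mu$. Hence
$$(1-\gamma)\mu\le(1-\tau\mu)^2\big(n_{k-1}(\mu)-\gamma\mu\big).$$
This forces $\tau\mu<1$ and $n_{k-1}(\mu)>\mu$. By the monotonicity properties above, $\mu_{k-1}>\mu$ and $n_{k-1}(\mu)\le\mu_{k-1}$. Convexity of $E\mapsto(1-E)^{-2}$ now yields
$$\mu_{k-1}\ge\mu\Big(\gamma+\frac{1-\gamma}{(1-\tau\mu)^2}\Big)\ge\frac{\mu}{\big(1-(1-\gamma)\tau\mu\big)^2}.$$

**Conclusion.** If $\mu_k>\mu_*$, then $\mu_j>\mu_*$ for all $1\le j\le k$. Lemma 4.4 with $\Lambda=0$ therefore applies to the numbers $(1-\gamma)\mu_j$. In all cases,
$$\lambda_k\le B\max\Big(\mu_*,\frac1{2(1-\gamma)t_k}\Big).\qquad∎$$

### 4.4. Optimality of the Clock

*Proof of Theorem 1.3(b).* The upper bound is Theorem 1.2(b). Place the Dirac mass at the origin. By Proposition 3.1 and (3.2),
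$$W_2(\rho_j,\rho_{j-1})\le\tau\sqrt{d\lambda_j}\le\sqrt{d\tau/Z_j}=\sqrt{d\tau}\,\big(\sqrt{Z_j}-\sqrt{Z_{j-1}}\big).$$
Summing gives $\int_{[-1/2,1/2]^d}|x|^2d\rho_k\le2dt_k$. Let $X$ be the vector field with components $\sin(2\pi x_i)/(2\pi)$. Then
$$d(1-4\pi^2t_k)\le\int\nabla\cdot X\,d\rho_k=-\int X\cdot\nabla u_k\,d\rho_k\le d\sqrt{2t_k\lambda_k}.$$
Hence $2t_k\lambda_k\ge1-8\pi^2t_k$. ∎

## 5. Applications: Estimates, Convergence and Decay

### 5.1. Lipschitz and $L^\infty$-Bounds, and Harnack Inequality

Let $V\in C^{1,\rm Dini}$ and let $W$ be Lipschitz. By Theorem 1.2 and (3.1), for every $s_0>0$ the functions $\log\rho_k$ with $k\tau\ge s_0$ are bounded in Lipschitz norm, uniformly in $\tau$ and $\rho_0$.

Chaining (3.3) along equally spaced points gives, for $1\le k<l$ and $s=(l-k)\tau$,
$$\rho_k(x)\le\rho_l(y)\,\exp\Big(\frac{(|x-y|+Ks)^2}{2s}\Big)\prod_{j=k+1}^l(1-\tau\lambda_j)^{-d}.$$
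Combined with Theorem 1.2, this extends the discrete Harnack inequalities of [Le, C1] to rough potentials.

### 5.2. $L^\infty_{t,\rm loc}C^2_x$-Convergence

*Proof of Theorem 1.5(a).* Fix $0<s_0<s_1$. All bounds below are uniform for small $\tau$ and $s_0\le k\tau\le s_1$.

**The scheme as a perturbed implicit Euler scheme.** Interpolating (3.3) with the Lipschitz bound gives $\|\rho_k-\rho_{k-1}\|_\infty\le C\tau^{1/(d+1)}$. Hence
$$\log\det(\mathrm{Id}+\tau D^2u_k)=\log\rho_k-\log\rho_{k-1}\circ(\mathrm{id}+\tau\nabla u_k)\longrightarrow0\quad\text{uniformly}.$$
Since $\tau D^2u_k\succeq-C\tau$, it follows that $\tau D^2u_k\to0$ uniformly. The right side of the identity is then uniformly Lipschitz, and Proposition 3.1(3) bounds $\tau D^2u_k$ in $C^{1/2}$. By interpolation,
$$N_k:=\int_0^1(\mathrm{Id}+s\tau D^2u_k)^{-1}ds-\mathrm{Id}\longrightarrow0\quad\text{in }C^{1/4}.$$
The Monge–Ampère equation becomes
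$$\frac{u_k-u_{k-1}}\tau=\Delta u_k+N_k:D^2u_k+g_k,\tag{5.1}$$
where
$$g_k(x)=\int_0^1\nabla\log\rho_{k-1}\big(x+s\tau\nabla u_k(x)\big)\cdot\nabla u_k(x)\,ds+\Big(W*\frac{\rho_k-\rho_{k-1}}\tau\Big)(x).$$
The first term of $g_k$ is bounded. The second is bounded in Lipschitz norm, by (3.3).

**A linear estimate.** Let $(\Pi_j)_{j\ge0}$ be the Littlewood–Paley blocks. For positive weights with $2^{-1/8}\le w_{j+1}/w_j\le2^{1/8}$, set
$$\|F\|_w=\sup_{j,k}\frac{\|\Pi_jF_k\|_\infty}{w_j}.$$
Suppose $(v_k-v_{k-1})/\tau=\Delta v_k+F_k$, with $v$ and $F$ zero up to some index. Then
$$v_k=\tau\sum_{n\ge0}(1-\tau\Delta)^{-n-1}F_{k-n}=\int_0^\infty e^{s\Delta}\sum_{n\ge0}e^{-s/\tau}\frac{(s/\tau)^n}{n!}F_{k-n}\,ds .$$
We have $\|D^2e^{s\Delta}\Pi_jF\|_\infty\le C4^je^{-c4^js}\|\Pi_jF\|_\infty$ by [BCD, Lemmas 2.1 and 2.4]. On the torus this also holds for $j=0$, since $D^2$ removes the mean. Therefore
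$$\|D^2v\|_w\le C\|F\|_w .$$

Next, $\|\Pi_j(N\,\Pi_iF)\|_\infty\le C\|N\|_{C^{1/4}}\|\Pi_iF\|_\infty$. When $|i-j|$ exceeds a fixed constant, only frequencies of $N$ of order $2^{\max(i,j)}$ contribute, and the bound gains a factor $2^{-\max(i,j)/4}$. Summing over $i$,
$$\|NF\|_w\le C\sup_k\|N_k\|_{C^{1/4}}\,\|F\|_w .$$

Apply these two estimates to $v_k=\chi(k\tau)u_k$, where $\chi$ is smooth, vanishes on $[0,\frac32s_0]$ and equals $1$ on $[2s_0,\infty)$. The cut-off adds to (5.1) a source which is bounded in Lipschitz norm. For fixed $\tau$, $\|D^2v\|_w$ is finite because $u_k\in C^{2,1/2}$. For small $\tau$ we can therefore absorb the term $N:D^2v$, and we obtain
$$\|D^2v\|_w\le C(1+\|g\|_w).\tag{5.2}$$

**Bootstrap.** With $w_j=1$, (5.2) bounds $\nabla u_k$ in $C^{1/2}$. As $s_0$ is arbitrary, this holds on every compact interval of positive times. Since
$$\nabla\log\rho_k=\nabla u_k-\nabla V-\nabla W*\rho_k,$$
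the functions $g_k$ have the common Dini modulus $C\tilde\omega$, where $\tilde\omega(s)=\sqrt s+\omega_V(s)$. Thus $\|\Pi_jg_k\|_\infty\le C\tilde\omega(2^{-j})$.

Apply (5.2) again with the summable weights $w_j=\sum_{i\ge0}2^{-|i-j|/8}\tilde\omega(2^{-i})$. We get $\|\Pi_jD^2u_k\|_\infty\le Cw_j$, so the $u_k$ stay in a compact subset of $C^2$. Proposition 3.3 identifies the limit. Compactness then gives the convergence in $C^2$, locally uniformly in time, and the continuity of $t\mapsto u[\rho_t]$ in $C^2$. ∎

### 5.3. Exponential Decay in the Fokker–Planck Case

*Proof of Theorem 1.5(b).* Let $k_0$ be the first index with $k_0\tau\ge1$. For $k\ge k_0$, both $\lambda_k$ and the Lipschitz norm of $\log\rho_k$ are bounded.

**Decay of the gradient.** Let $H_k$ be the entropy of $\rho_k$ relative to $\rho_\infty\propto e^{-V}$. As a bounded perturbation of the uniform measure, $\rho_\infty$ satisfies a logarithmic Sobolev inequality [BGL, Chapter 5]. By minimality in (1.2),
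$$H_{k-1}-H_k\ge\frac\tau2\int|\nabla u_k|^2d\rho_k\ge c\tau H_k .$$
So $H_k\le Ce^{-ck\tau}$. Pinsker's inequality and interpolation with the Lipschitz bound give $\operatorname{osc}u_k\le Ce^{-ck\tau}$, with a smaller $c$. Semi-convexity implies $(\operatorname{Lip}u_k)^2\le2\lambda_k\operatorname{osc}u_k$, so $\operatorname{Lip}u_k$ also decays exponentially.

**Decay of $\lambda_k$.** Let $\beta$ be the gauge of Lemma 2.2 for $\omega(s)=\omega_V(s)+s$ and $R=1$, and put $\mu_k=[u_k]_\beta$. Suppose $k>k_0$ and $\mu_k>4\operatorname{Lip}u_k$. For small $\varepsilon$, the number $\lambda=[u_k]_{\beta_\varepsilon}$ also exceeds $4\operatorname{Lip}u_k$. By (1.4), the contact triple then has $r<1$.

Lemma 4.3 gives $|\delta_\xi f|\le\tau\lambda\omega_V(r)$. Hence (4.3) yields
$$\frac{ab}2\beta_\varepsilon(r)(\mu_{k-1}-\lambda)\ge\tau\lambda\Big(r+\frac\varepsilon r\Big).$$
Since $r<1$, we have $\frac{ab}2\beta_\varepsilon(r)\le\frac{\beta(0)}8(r+\varepsilon/r)$. Letting $\varepsilon\to0$, we conclude that in all cases
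$$\mu_k\le\max\Big(4\operatorname{Lip}u_k,\ \frac{\mu_{k-1}}{1+8\tau/\beta(0)}\Big).$$
Iterating this, and using $\lambda_k\le\beta(0)\mu_k$, proves the claim. ∎

## Appendix A. Weak Convergence of the Scheme

*Proof of Proposition 3.3.* Use $e^{\tau\Delta}\rho_0$ as a competitor in the first step, and $\rho_{k-1}$ in the later ones. Since $\mathcal F$ is bounded below, for small $\tau$ we get
$$\sum_{k\ge1}W_2^2(\rho_k,\rho_{k-1})\le C\tau\log(1/\tau).$$
For smooth $\psi$, Proposition 3.1(1) and Taylor's formula give
$$\Big|\int\psi\,d(\rho_k-\rho_{k-1})-\tau\int\big(\Delta\psi-\nabla U[\rho_k]\cdot\nabla\psi\big)\,d\rho_k\Big|\le\tfrac12\|D^2\psi\|_\infty W_2^2(\rho_k,\rho_{k-1}).$$
Thus $t\mapsto\int\psi\,d\rho_t^\tau$ is uniformly Lipschitz up to a vanishing error. By Arzelà–Ascoli, a subsequence converges narrowly, locally uniformly in time, to a continuous curve $\rho_t$.

For each $t>0$, the entropy bound makes the densities $\rho^\tau_t$ equi-integrable, so they converge weakly in $L^1$. Hence $\nabla U[\rho^\tau_t]\to\nabla U[\rho_t]$ almost everywhere and boundedly. By Egorov's theorem and equi-integrability, the drift term converges for each $t>0$. Dominated convergence in time shows that $\rho$ solves (1.1). By uniqueness, the whole family converges. ∎

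## Appendix B. The Comparison Sequence

*Proof of Lemma 4.4.* Put $E_j=\tau\mu_j$ and $\kappa=\tau\Lambda/2$. The hypothesis is equivalent to
$$c_jE_j\le(1-E_j)^2E_{j-1},\qquad c_j:=1-\kappa(2-E_j).\tag{B.1}$$
It remains true when $\kappa$ increases, so we may assume $\kappa>0$ and treat $\kappa=0$ by a limit. Let $D_j=1-\kappa/E_j$. When $E_j,E_{j-1}>0$, (B.1) gives
$$c_jD_{j-1}\ge c_j-\kappa\frac{(1-E_j)^2}{E_j}=D_j.\tag{B.2}$$

We first prove the bound by $\mathcal E_\Lambda(t_k)$, and (4.6) for $\mu_0\ge\Lambda/2$. Both are trivial if $E_k\le\kappa$. So assume $E_k>\kappa$. Then $\kappa<1$, and the hypothesis forces $E_j>\kappa$ for all $j\le k$.

The numbers $F_j=(E_j-\kappa)/(1-\kappa)$, for $1\le j\le k$, lie in $(0,1]$. For $j\ge2$ they satisfy $F_j\le(1-F_j)^2F_{j-1}$. The function $F/(1-F)^2$ is increasing and maps $1/Z_j$ to $1/Z_{j-1}$. Since $Z_1=1$, induction gives $F_j\le1/Z_j$. Consequently
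$$0\le c_j=(1-\kappa)\big(1-\kappa(1-F_j)\big)\le e^{-\kappa(2-F_j)}\le e^{-\kappa(Z_j-Z_{j-1})}.$$
Also $D_1\le1-\kappa\le e^{-\kappa Z_1}$. By (B.2), $D_k\le e^{-\kappa Z_k}=e^{-\Lambda t_k}$, which is the bound $\mu_k\le\mathcal E_\Lambda(t_k)$. If (B.1) also holds for $j=1$, we get $D_k\le e^{-\Lambda t_k}D_0$, which is (4.6).

Finally, let $\mu_0<\Lambda/2$, so that $D_0<0$. The hypothesis gives $E_j\le\kappa$ for all $j$, which is (4.6) when $2\kappa\ge1$. If $2\kappa<1$, then $c_j\ge1-2\kappa>0$. We may assume $E_k>0$, and then all the $E_j$ are positive by (B.1). Now (B.2) gives $D_k\le(1-2\kappa)^kD_0$, which is again (4.6). ∎
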